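\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\newcommand{\sD}{\mathsf D}
\newcommand{\st}{\mathsf t}
\newcommand{\Oc}{O_{\mathrm c}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\WFb}{\operatorname{WF}_{\mathrm b}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Glancing rays at conormal singularities}
\author{Claude}
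\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the singularities of a wave can stick to a time-like
hypersurface at which the metric has a conormal singularity, of any positive
H\"older order. For polyhomogeneous metrics the classification covers an open
dense set of glancing points. If both sides repel glancing rays, singularities
leave at once, even when there is a bicharacteristic that stays. If one side
attracts with order $\beta_A$ and the other repels with order $\beta_R$, they
must leave if and only if $(4-\beta_A)(4+\beta_R)>12$. Otherwise they can follow
the hypersurface with no gain of regularity, although all nearby transversal
rays escape.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we decide whether a singularity of a wave that grazes a conormal
singularity of the metric can stick to it. The bending of the rays does not by
itself give the answer. Consider the metric $dt^2-c(x)^{-2}(dx^2+dy^2)$ with
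$$
c(x)=1+|x|^{\beta_A}\ \ (x<0),\qquad c(x)=1-x^{\beta_R}\ \ (x>0),\qquad
0<\beta_A,\beta_R<2.
$$
On both sides of $x=0$ rays bend toward increasing $x$, so strongly that they
leave the interface in a time independent of the angle of incidence. We show
that Sobolev singularities must leave as well if and only if
\begin{equation}\label{eq:threshold}
(4-\beta_A)(4+\beta_R)>12.
\end{equation}
This is one case of a classification valid for general Lorentzian metrics.

For a smooth boundary, the corresponding question is answered by the theorems of
Melrose, Taylor and Melrose--Sj\"ostrand on diffractive and gliding rays; see
\cite{MS} and \cite[Chapter~XXIV]{Hor}. For $C^{1,1}$ metrics the
bicharacteristics are unique, and singularities in a range of Sobolev spaces
follow them \cite{Smith}. The study of conormal metrics below $C^{1,1}$ was begun
by de Hoop, Uhlmann and Vasy \cite{dHUV}. For metrics of H\"older order greater
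than one they showed that transversally reflected waves are more regular than
incident ones, with the aim of ordering the multiple scattering series by
regularity. At a glancing point their theorem gives propagation along \emph{some}
bicharacteristic, and there may be a continuum of these, including one that stays
in the interface. Gannot and Wunsch \cite{GW} found the sharp transversal gain for
semiclassical conormal potentials of order greater than one, and excluded
sticking for order greater than two, where bicharacteristics are unique. They
asked what happens between orders one and two, and raised the possibility that
sticking singularities gain regularity at a fixed rate. For defect measures,
Galkowski and Wunsch \cite{GaW} treat transversal rays and simple tangencies,
again where the flow is unique, and Burq, Dehman and Le Rousseau \cite{BDLR}
obtain propagation along some bicharacteristic for $C^1$ metrics. Defect measures
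for conical potentials are studied in \cite{FGL,Chabu}.

To state our results, let $X$ be an $n$-dimensional manifold and $Y=\{x=0\}$ a
submanifold of codimension $k$, with local coordinates $(x,y)$ and dual
coordinates $(\xi,\eta)$. Write $f=\Oc(|x|^\beta)$ if $f$ is smooth for $x\ne0$
and remains $O(|x|^\beta)$ under repeated application of $x_i\pa_{x_j}$ and of
derivatives in the other variables. We consider Lorentzian metrics $g$ of
signature $(1,n-1)$, with $Y$ time-like, such that $g|_{x=0}$ is smooth and
\begin{equation}\label{eq:class}
g-g|_{x=0}=\Oc(|x|^\alpha)\quad\text{for some }\alpha\in(0,1).
\end{equation}
This contains the class $I^{[-s_0]}(Y)$ of \cite{dHUV} for every $s_0>k$. Let $G$
be the dual metric function, $\Sigma\subset T^*X\setminus o$ its zero set, and
$r_0$ the dual metric function of $Y$. The glancing set is
$\cG=\{r_0=0\}\subset T^*Y\setminus o$, regarded also as a subset of $\Sigma$.
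The integral curves of $H_{r_0}$ in $\cG$ are the \emph{glancing rays}. A
bicharacteristic \emph{arrives} at $\rho\in\cG$ if it is defined on an interval
$(-t_0,0)$, lies over $X\setminus Y$, and tends to $\rho$ as $t\to0$.
\emph{Departing} bicharacteristics are defined similarly.

For $\rho\in T^*Y\setminus o$ we write $\rho\notin\WFb^s(u)$ if
$B(y,D_y)u\in H^1$ near $x=0$ for some $B$ of order $s-1$ that is elliptic at
$\rho$. This tangential wave front set plays the role of $\WFb^{1,s-1}$ in
\cite{Vasy,dHUV}.

Let $k=1$ for now. We use normal coordinates, in which
$G=G_x(y,\eta)-\xi^2$. They exist because the equations of the normal geodesics,
with $x$ as the parameter, involve no $x$-derivative of $g$. The change to these
coordinates is $C^1$, is smooth off $Y$, and preserves \eqref{eq:class} and
polyhomogeneity.

\begin{Def}
A side of $Y$ is \emph{repelling}, resp.\ \emph{attracting}, of order
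$\beta\in(0,2)$ at $\rho\in\cG$ if on that side, for $\rho'\in\cG$ near $\rho$,
$$
G_x(\rho')=c(\rho')|x|^\beta+\Oc(|x|^{\beta'}),\qquad \beta'>\beta,
$$
with $c$ smooth and $c(\rho)>0$, resp.\ $c(\rho)<0$. It is \emph{neutral} if
$G_x(\rho')=\Oc(x^2)$. The point $\rho$ is \emph{regular} if each side is of one of
these types.
\end{Def}

If $g$ has an expansion in powers of $|x|$ on each side, the regular points are
open and dense in $\cG$. Indeed only finitely many exponents are less than $2$,
and on an open dense set each of their coefficients is either non-zero or locally
identically zero.

\begin{thm}\label{thm:main}
Let $k=1$, let $\rho\in\cG$ be regular, and let $\gamma$ be the glancing ray
through $\rho$. In (i) and (ii), let $s\in\RR$ and let $u\in H^1_{\mathrm{loc}}$
solve $\Box u=0$.
\begin{enumerate}
\item[(i)] Suppose that neither side is repelling. Then no bicharacteristic
arrives at $\rho$. If $\rho\in\WFb^s(u)$, a segment of $\gamma$ around $\rho$ lies
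in $\WFb^s(u)$.
\item[(ii)] Suppose that both sides are repelling, or that one is repelling of
order $\beta_R$, the other is attracting of order $\beta_A$, and
\eqref{eq:threshold} holds. If $\rho\in\WFb^s(u)$, then $\WF^s(u)$ contains a
bicharacteristic arriving at $\rho$ and one departing from $\rho$.
\item[(iii)] In all remaining cases the conclusion of (ii) is false. There is an
$H^1$ solution near the base point of $\rho$ such that $\WF(u)$ meets no
bicharacteristic arriving at $\rho$, while a fixed segment of $\gamma$ around
$\rho$ lies in $\WFb^s(u)$ for every $s>1$.
\end{enumerate}
\end{thm}

Thus in case (ii) nothing is transported along $\gamma$: a singularity at a point
of $\gamma$ must be brought to that very point from outside $Y$. This holds even
when the orders exceed one and $\gamma$ solves Hamilton's equations. At regular
points the theorem answers the question of \cite{GW} for the wave equation. The
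least possible gain along a sticking ray is zero or infinite, and never a finite
positive rate.

\begin{rem}
When one side attracts and the other repels, $\gamma$ is not a limit of
bicharacteristics transversal to $Y$, whatever the orders
(Lemma~\ref{lemma:escape}). Below the threshold it nevertheless carries
singularities. The cause is the nearly total reflection of slow waves by a steep
downward slope, known in physics as quantum reflection \cite{FT}. In the opening
example with $\beta_R=5/4$, singularities leave if $\beta_A=3/2$ and can stick if
$\beta_A=7/4$. Both metrics are $C^{1,1/4}$.
\end{rem}

\begin{rem}
We make no claim at irregular glancing points. These include points where the
smooth curvature term is the leading one nearby but vanishes at $\rho$. Also, $s$
is finite throughout.
\end{rem}

A \emph{broken ray} is a curve in $\Sigma$ that meets $x=0$ only at isolated
parameter values, is a bicharacteristic elsewhere, and is continuous except for
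\emph{reflections} $\xi\mapsto-\xi\neq0$ at $x=0$. The theorem shows that the
multiple scattering series is ordered by regularity even in the presence of
glancing rays.

\begin{cor}\label{cor:series}
Let $k=1$, and suppose that every point of $\cG$ is regular and falls under (i) or
(ii). There is $\sigma=\sigma(n,\alpha)>0$ with the following property. If
$u\in H^1_{\mathrm{loc}}$ and $\Box u=0$, each point of $\WF^s(u)$ over
$X\setminus Y$ is the endpoint of a maximally backward extended broken ray in
$\WF^s(u)$ with at most $(s-1)/\sigma$ reflections.
\end{cor}

In higher codimension we have the following result, for which no expansion of $g$
is needed.

\begin{thm}\label{thm:codim}
Let $k\geq2$, $0<\beta<2$, and suppose that in some coordinates the coefficients
of $G-(r_0-|\xi|^2)$ are $\Oc(|x|^\beta)$. Put $G_x(y,\eta)=G(x,y,0,\eta)$. If
$G_x\leq-c|x|^\beta$ on $\cG$ near $\rho$, with $c>0$, the conclusion of
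Theorem~\ref{thm:main}(i) holds. If $x\cdot\pa_xG_x\geq c|x|^\beta$ there, the
conclusion of Theorem~\ref{thm:main}(ii) holds.
\end{thm}

The proof of (ii) is a positive commutator argument whose escape function is only
H\"older continuous at $\cG$. It has to be regularized there, and the main work is
to show that the region of regularization contains a small part of the wave. The
threshold enters only in this step.

The paper is organized as follows. Section~\ref{sec:structure} fixes notation and
explains the threshold, and Section~\ref{sec:bichar} treats the bicharacteristics.
Section~\ref{sec:comm} contains the elliptic and commutator estimates, and
Section~\ref{sec:nc} the non-concentration estimate. These are combined into a
propagation estimate in Section~\ref{sec:est}, from which the positive results
follow in Section~\ref{sec:prop}. Section~\ref{sec:stick} proves
Theorem~\ref{thm:main}(iii).

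\section{The structure of the argument}\label{sec:structure}

All arguments are local. We use the semiclassical calculus \cite{Zworski}, call
$O(h^\infty)$ terms negligible, and write $\chi$ for an even cutoff with values in
$[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The letter $c$ denotes
small positive constants.

Choose $y$ so that $|\det g|=1$ on $Y$. The equation is $Pu=0$, where
$$
P=\sum hD_i\,g^{ij}\,hD_j,\qquad g^{ij}=-|\det g|^{1/2}G^{ij},
$$
has symbol $p=-|\det g|^{1/2}G$. We orient bicharacteristics by $H_p$; every
argument also applies to $-H_p$. Near $\rho$ take canonical coordinates
$(t,z,\tau,\zeta)$ on $T^*Y$, centered at $\rho$, with $r_0=-\tau$. Then
$\gamma(t)=(t,0,0,0)$ and $H_pt=1+O(|x|^\alpha)$. For $k=1$, after decreasing
$\alpha$,
\begin{equation}\label{eq:form}\begin{gathered}
p=m\xi^2-r,\qquad r=m_1r_0+W(x,t,z,\zeta),\qquad m-1,\ m_1-1=\Oc(|x|^\alpha),\\
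W=c_\pm(t,z,\zeta)|x|^{\beta_\pm}\big(1+\Oc(|x|^\alpha)\big)\quad\text{for }\pm x>0,
\end{gathered}\end{equation}
except that $W=\Oc(x^2)$ on a neutral side. If some side repels, we take it to be
$x>0$. The \emph{mixed case} is that in which $x>0$ repels and $x<0$ attracts.

The two terms of $(hD_x)^2-W$ balance at the normal momentum
\begin{equation}\label{eq:theta}
\theta_\pm=h^{\beta_\pm/(2+\beta_\pm)},\qquad \theta_\pm^2\geq h^{1-c},
\end{equation}
and at distance $h/\theta_\pm$ from $Y$. The same scaling governs smooth degenerate
trapping \cite{CW}, where $\beta>2$ and the last inequality is reversed. In the
mixed case with $\theta_-\ll\theta_+$, the lowest mode on the attracting side meets
$Y$ with frequency $\theta_-^2/h$, and one expects it to lose a fraction
$\theta_-/\theta_+$ of its energy each time. This suggests the lifetime
\begin{equation}\label{eq:life}
\mathcal T=h\theta_+\theta_-^{-3}=h^{\frac6{2+\beta_-}-\frac2{2+\beta_+}-1}.
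\end{equation}
The exponent is positive exactly when \eqref{eq:threshold} holds.

Let $U=\{|x|<x_0\}\times U_Y$, with $U_Y\Subset T^*Y\setminus o$. We also write $U$
for its preimage in $T^*X$. Take $b(x,y,\eta)\in C_c^\infty$, supported in
$\eta\ne0$ and equal to $1$ near $\overline U$, and put
$$
u_h=b^wu,\qquad N_h=\|u_h\|_{H^1_h}+h^{s_1},\qquad
d\mu_h=|T_hu_h|^2\,dx\,dy\,d\xi\,d\eta.
$$
Here $s_1$ exceeds all Sobolev orders under consideration and $T_h$ is the isometric
Gaussian wave packet transform. Thus $\mu_h\geq0$, and
$\int a\,d\mu_h=\langle a^wu_h,u_h\rangle+O(hN_h^2)$ for smooth symbols of at most
quadratic growth. We have $\rho\notin\WFb^s(u)$ if and only if
\begin{equation}\label{eq:background}
\int_0^1h^{-2s}N_h^2\,\frac{dh}h<\infty
\end{equation}
for some such $b$ with $\rho\in U_Y$. This always holds for $s=1$. A point of $U$
lies outside $\WF^s(u)$ if and only if it has a neighborhood $O$ with
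$\int_0^1h^{-2s}\mu_h(O)\,dh/h<\infty$; see \cite{Gerard}.

\section{Bicharacteristics}\label{sec:bichar}

In the setting of Theorem~\ref{thm:codim} we regard $X\setminus Y$ as a single
attracting or repelling side, and take $\alpha\le\beta$.

\begin{lemma}\label{lemma:escape}
Let $\varsigma=x\cdot\xi$. For some $\nu\in(0,1)$, on a repelling side and near $\rho$,
\begin{equation}\label{eq:escape}
H_p\varsigma\geq c\big(|\varsigma|^\nu+|x|^2+|\xi|^2\big)
-C|\pa_\xi\varsigma|\,|x|^{\alpha-1}|p|.
\end{equation}
In the mixed case \eqref{eq:escape} holds on both sides for
$\varsigma=\xi(1+|x|^\kappa\sign x)$, with $\kappa\in(0,\alpha)$ small.
\end{lemma}

\begin{proof}
For $k=1$ we have $|r_0|\lesssim\xi^2+|W|+|p|$, so by \eqref{eq:form}
$$
H_p\xi=\pa_xW+O\big(|x|^{\alpha-1}(\xi^2+|W|+|p|)\big).
$$
On a repelling side of order $\beta$ this gives
$H_p(x\cdot\xi)\geq c(|\xi|^2+|x|^\beta)-C|x|^\alpha|p|$. For $k\geq2$ the same bound
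follows directly from the hypothesis, since the mixed terms are $O(|x|^\beta|\xi|)$.
Now use $|\xi|^2+|x|^\beta\gtrsim(|x||\xi|)^{2\beta/(2+\beta)}$.

In the mixed case take $\beta\in(1,2)$ with $\beta\geq\beta_\pm$, and
$\kappa<\min(\alpha,2-\beta)$. Since $\pa_xW\gtrsim|x|^{\beta-1}$ on both sides,
$$
H_p\varsigma\geq c\big(|x|^{\beta-1}+|x|^{\kappa-1}\xi^2\big)-C|x|^{\alpha-1}|p|.
$$
The bracket dominates $|\xi|^\nu$ with $\nu=2(\beta-1)/(\beta-\kappa)<1$.
\end{proof}

Hence $|\varsigma|^{1-\nu}\sign\varsigma$ increases at a rate at least $c$ along
bicharacteristics. As it vanishes on $\cG$, in the mixed case no segment of $\gamma$
is a limit of bicharacteristics that meet $Y$ at isolated points.

\begin{lemma}\label{lemma:limit}
Let $q_j\in\Sigma$ lie over a repelling side, with $x\cdot\xi<0$ and $q_j\to\rho$.
The backward bicharacteristics from $q_j$ exist on a fixed interval $(-t_0,0]$ and
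satisfy $|x|\geq c|t|^{1/(1-\nu)}$ at parameter $t$. A subsequence converges to a
bicharacteristic arriving at $\rho$. Every bicharacteristic arriving from that side
extends to $(-t_0,0)$ and obeys the same bound.
\end{lemma}

\begin{proof}
By \eqref{eq:escape}, $x\cdot\xi\leq-c|t|^{1/(1-\nu)}$ along these curves, and $\xi$
is bounded. The variables $(x,y,\eta)$ have bounded velocity, and on $\Sigma$ they
control $|\xi|$. So the curves stay near $\rho$, and the Arzel\`a--Ascoli theorem
applies.
\end{proof}

\begin{lemma}\label{lemma:lyap}
For large $K_0$ and $l$, let $L_0=r_0+K_0|x|^2$ and $L=L_0+|(z,\zeta)|^{2l}$. On
$\Sigma$ near $\rho$, over a side that is not repelling,
$$
L_0\gtrsim|x|^2+|\xi|^2+|r_0|,\qquad |H_pL_0|\lesssim L_0,\qquad |H_pL|\lesssim L.
$$
In particular no bicharacteristic arrives at $\rho$ from that side.
\end{lemma}

\begin{proof}
Put $\beta=2$ on a neutral side. The equation $p=0$ gives
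$L_0\gtrsim|\xi|^2+|x|^\beta+|r_0|$. This quantity bounds $|H_pr_0|$, and it bounds
$|H_p|x|^2|\lesssim|x|(|\xi|+|x|^\beta)$. Finally $H_p(z,\zeta)=O(|x|^\alpha)$, so
$l\geq1/\alpha$ suffices. The last statement follows from Gronwall's inequality.
\end{proof}

\section{Elliptic and commutator estimates}\label{sec:comm}

This section uses only \eqref{eq:class}. Splitting the coefficients and using an
energy estimate in $x$, as we do here, are ideas taken from \cite{GW}.

\begin{lemma}\label{lemma:comm}
Let $0<\kappa<\alpha$. There are $\sigma_0>0$ and $M$, depending only on
$n,\alpha,\kappa$, such that the following hold.
\begin{enumerate}
\item[(a)] $\int_U\langle\xi\rangle^2\min(|p|,1)\,d\mu_h\lesssim h^{\sigma_0}N_h^2$.
\item[(b)] Let $a=a_0(x,y,\eta)+\sum x_ja_j(x,y,\xi,\eta)$, with all $a_j$ smooth
and compactly supported in their variables, within $U$. Then
$|\int H_pa\,d\mu_h|\lesssim h^{\sigma_0}N_h^2\sum_{j\geq0}\|a_j\|_{C^M}$.
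\item[(c)] Let $k=1$ and $h^{\sigma_0}\leq\ep\leq1$. For $\ep'\leq1$,
\begin{equation}\label{eq:layer}
\int_{U\cap\{r_0\geq\ep,\ |x|\leq\ep'\}}|x|^{\kappa-1}d\mu_h
\lesssim\ep^{-M}(\ep')^\kappa N_h^2.
\end{equation}
If $a$ has compact support in $U\cap\{r_0\geq\ep\}$, $a|_{x=0}$ is smooth and
$a-a|_{x=0}=\Oc(|x|^\kappa)$, then
$|\int H_pa\,d\mu_h|\lesssim h^{\sigma_0}\ep^{-M}\|a\|_MN_h^2$. Here $\|a\|_M$ is the
corresponding seminorm of order $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ep_1$ be a small power of $h$. Split each coefficient as $g^\sharp+g^\flat$,
with $g^\flat=\chi(|x|/\ep_1)(g-g|_{x=0})$, and split $P$ and $p$ accordingly. The
derivatives of order $l$ of $g^\sharp$ are $O(\ep_1^{-l})$. So the symbol calculus
applies to $P^\sharp$, with relative errors $O(h^{1/2})$. Also
$P^\flat=O(\ep_1^\alpha):H^1_h\to H^{-1}_h$, and $Pu_h$ is negligible microlocally
near $\overline U$. Therefore
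$$
\int_U\langle\xi\rangle^{-2}p^2\,d\mu_h\lesssim(\ep_1^{2\alpha}+h^{1/2})N_h^2,
$$
which gives (a). Pairing the equation with $a^wu_h$, for smooth real $a$, gives
\begin{equation}\label{eq:pairing}
\int H_{p^\sharp}a\,d\mu_h
=-\frac ih\sum\big\langle[g^{\flat,ij},a^w]hD_iu_h,hD_ju_h\big\rangle
+O\big((\ep_1^\alpha+h^{1/2})N_h^2\big).
\end{equation}
We suppress the seminorm of $a$ in this proof.

If $a$ has compact support in $\xi$, then $a^w$ has a kernel $A(x,x')$ with values in
tangential operators, of norm $O(h^{-k}\langle(x-x')/h\rangle^{-l})$ for any fixed $l$.
The kernel of $[g^\flat,a^w]$ is
$$
[g^\flat(x),A(x,x')]+A(x,x')\big(g^\flat(x)-g^\flat(x')\big).
$$
The first term is a tangential commutator and contributes $O(h\ep_1^\alpha)$, as does
$[g^\flat,a_0^w]$. In case (b) the second term carries a factor $(x_j+x_j')/2$, and
$$
(|x|+|x'|)\,|g^\flat(x)-g^\flat(x')|\lesssim\ep_1^\alpha|x-x'|.
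$$
By Schur's test it too contributes $O(h\ep_1^\alpha)$. Since
$H_{p^\flat}a=O(\ep_1^\alpha\langle\xi\rangle^2)$, (b) follows.

For (c), write $P=hD_x\,m\,hD_x-R(x)$. Let $\psi$ quantize a cutoff in $(y,\eta)$
that is supported in $r_0\geq\ep/4$ and equals $1$ near
$\overline{U_Y}\cap\{r_0\geq\ep/2\}$. Put $w=\psi u_h$, $v=\psi\,m\,hD_xu_h$, and
$$
e(x)=(m^{-1}v,v)_{L^2_y}+(Rw,w)_{L^2_y}.
$$
For $|x|\leq c\ep^{1/\alpha}$ we have $e\gtrsim\ep(\|v\|^2_{L^2_y}+\|w\|^2_{L^2_y})$,
up to negligible terms. The equation gives $|e'|\lesssim\ep^{-1}|x|^{\alpha-1}e+f$,
where $f$ comes from the commutators with $\psi$ and $\int f\lesssim\ep^{-C}N_h^2$.
By Gronwall's inequality and averaging,
\begin{equation}\label{eq:sup}
\sup_{|x|\leq c\ep^{1/\alpha}}\big(\|v\|^2_{L^2_y}+\|w\|^2_{L^2_y}\big)
\lesssim\ep^{-C}N_h^2.
\end{equation}
This bounds the density of the $x$-marginal of $\mu_h|_{U\cap\{r_0\geq\ep\}}$ on half
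of this interval, and \eqref{eq:layer} follows. For smooth $a$ we may insert $\psi$ on
both sides of $A$, and combine \eqref{eq:sup} with
$$
\iint\|A(x,x')\|\sup_y|g^\flat(x)-g^\flat(x')|\,dx\,dx'\lesssim h\ep_1^\alpha.
$$
This bounds the right side of \eqref{eq:pairing}, while \eqref{eq:layer} bounds
$\int H_{p^\flat}a\,d\mu_h$. For general $a$, subtract $\chi(x/\ep_2)(a-a|_{x=0})$,
with $\ep_2$ a power of $h$ with a still smaller exponent. The result is smooth, and
$H_pa$ changes by $O(|x|^{\kappa-1})$ on $|x|\leq2\ep_2$. Apply \eqref{eq:layer} once
more.
\end{proof}

Suppose that $2\sigma\leq\sigma_0$ and \eqref{eq:background} holds with $s-\sigma$ in
place of $s$. Then (a) shows that $\WF^s(u)\cap U\subset\Sigma$. It also shows that a
point of $U_Y$ is in $\WFb^s(u)$ exactly when some point of $\Sigma$ above it is in
$\WF^s(u)$.

\section{Non-concentration at the glancing set}\label{sec:nc}

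\begin{prop}\label{prop:nc}
Assume the hypotheses of Theorem~\ref{thm:main}(ii), or the repelling hypothesis of
Theorem~\ref{thm:codim}. Let $U$ be a small neighborhood of $\rho$. For every
$\delta>0$ there is $c>0$, depending only on $\delta$, $n$, $\alpha$ and the orders,
such that
$$
\mu_h\big(U\cap\{|x|+|\xi|\leq h^\delta\}\big)\lesssim h^cN_h^2.
$$
\end{prop}

\subsection{A first order system}
Let $k=1$. Conjugate by a tangential Fourier integral operator $\mathcal U$,
independent of $x$ and microlocally unitary, which quantizes the coordinates
$(t,z,\tau,\zeta)$. Extend the symbols in \eqref{eq:form} to all $(t,z,\tau,\zeta)$,
with uniform bounds and with $|c_\pm|\geq c$. Let $\sB(x)$ and $\sR(x)$ be the Weyl
quantizations of $m^{-1}$ and $r$. The pair $N_h^{-1}(u_h,m\,hD_xu_h)$ becomes a pair,
which we denote by $(u,v)$, satisfying
\begin{equation}\label{eq:system}\begin{gathered}
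hD_xu=\sB v+F_1,\qquad hD_xv=\sR u+F_2,\\
\|u\|+\|v\|\lesssim1,\qquad\|F\|\leq Kh,\qquad F=(F_1,F_2).
\end{gathered}\end{equation}
It is supported in $|x|<x_0$, with $x_0$ small. Here $\|\cdot\|$ is the $L^2$ norm in
all variables, while $|\cdot|$ and $(\cdot,\cdot)$ refer to $L^2(dt\,dz)$ at fixed $x$.
The constant $K\geq1$ is fixed and $h$ is small depending on $K$. We record the
dependence on $K$ in the next two lemmas, for use in Section~\ref{sec:stick}.

For any solution of such a system put $e=(\sB v,v)+(\sR u,u)$ and $j=h\Im(u,v)$. Then
\begin{equation}\label{eq:ej}\begin{aligned}
e'&=(\sB'v,v)+(\sR'u,u)+O\big(h^{-1}(|F_1||\sR u|+|F_2||v|)\big),\\
j'&=(\sB v,v)-(\sR u,u)+O\big(|F_1||v|+|F_2||u|\big).
\end{aligned}\end{equation}
Functions of $r_0=-\tau$ act as Fourier multipliers in $t$. We use scales
$\theta\gtrsim\min\theta_\pm$, so that $h/\theta^2\lesssim h^c$, and set
$$
\ell_\pm=\theta^{2/\beta_\pm},\qquad\Psi=\Psi_\theta=(1+r_0^2/\theta^4)^{-1}.
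$$
By a \emph{cutoff at scale $\theta$} we mean $\Pi=\pi(r_0/\theta^2)$ with
$\pi\in C_c^\infty(\RR)$. The pair $(\Pi u,\Pi v)$ solves the system with errors
\begin{equation}\label{eq:errors}
|F_1^\Pi|\lesssim|F|+h\theta^{-2}|\Psi v|,\qquad
|F_2^\Pi|\lesssim|F|+h|u|+h\theta^{-2}|x|^{\beta_\pm}|\Psi u|,
\end{equation}
and so does $(\Psi u,\Psi v)$.

\begin{lemma}\label{lemma:energy}
If $I$ is an interval of length $\gtrsim h/\theta$ on which
$|x|^{\beta_\pm}\lesssim\theta^2$, then
$$
\|\Psi v\|_{L^2(I)}\lesssim\theta\|u\|_{L^2(I)}+\theta^{-1}\|F\|_{L^2(I)}\lesssim\theta.
$$
This applies to $I=[-C\ell_-,C\ell_+]$. If $x<0$ is attracting, then
$$
\int_{x<0}\big(|\Psi v|^2+|x|^{\beta_-}|\Psi u|^2\big)\,dx\lesssim\theta^2.
$$
\end{lemma}

\begin{proof}
Let $J\subset I$ have length comparable to $h/\theta$. By the second equation in
\eqref{eq:system}, the oscillation of $\Psi v$ on $J$ is bounded by the average over
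$J$ of $\theta|u|+\theta^{-1}|F|$. Integrate the first equation against a bump
function on $J$. Since $\Psi\sB\Psi^{-1}$ is close to the identity, the same average
bounds $\sup_J(|\Psi v|+\theta|\Psi u|)$. Summing over $J$ proves the first claim.
Taking $J\ni0$ gives $|j(0)|\lesssim\theta^2$ for the pair $(\Psi u,\Psi v)$. On an
attracting side
$$
-(\sR\Psi u,\Psi u)\geq c|x|^{\beta_-}|\Psi u|^2-C\theta^2|u|^2.
$$
Integrate $j'$ over $x<0$, and absorb the terms of \eqref{eq:errors} that carry the
factor $h\theta^{-2}$.
\end{proof}

The next lemma bounds the energy flux on a repelling side. It needs no information
about the type of the other side.

\begin{lemma}\label{lemma:flux}
Let $x>0$ be repelling of order $\beta$, and let $\Pi$ be a cutoff at scale
$\theta\geq\theta_+$. For $C_1$ large,
\begin{equation}\label{eq:flux}
|\Pi v(x)|^2+x^\beta|\Pi u(x)|^2\lesssim Kx^{\beta/2},\qquad x\geq C_1\ell_+.
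\end{equation}
If $\theta=\theta_+$, then also
\begin{equation}\label{eq:bottom}
|\Pi v(x)|^2+\theta_+^2|\Pi u(x)|^2\lesssim K\theta_+,\qquad0\leq x\leq C_1\ell_+.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=(r_0^2+\theta_+^4)^{1/2}$ and fix a small $s_*>0$. Let $\psi$ be the multiplier
equal to $\exp(-1/(s_*-Ax^{-\beta}))$ where $A<s_*x^\beta$, and to $0$ elsewhere. Then
\begin{equation}\label{eq:monotone}
\pa_x\psi\geq\beta s_*^{-2}Ax^{-\beta-1}\psi\geq0.
\end{equation}
On the support of $\psi$ we have $r\sim x^\beta$, and $hx^{-1-\beta/2}$ is small with
$s_*$. Form $e$ and $j$ from $(\psi u,\psi v)$, and let
$$
E=x^{-\beta/2}e+\tfrac\beta2x^{-\beta/2-1}j
\sim x^{-\beta/2}\big(|\psi v|^2+x^\beta|\psi u|^2\big).
$$
There are three kinds of terms in $E'$.

First are the terms of \eqref{eq:ej} without errors, together with the derivatives
of the powers of $x$. The multiples of $(\sB\psi v,\psi v)$ cancel, leaving
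$$
x^{-\beta/2}\big((\sR'-\beta\sR/x)\psi u,\psi u\big)
+O\big(x^{\alpha-1}+hx^{-2-\beta/2}\big)E.
$$
By \eqref{eq:form}, $\pa_xr-\beta r/x=-\beta r_0/x+O(x^{\alpha-1+\beta})$ on
$\supp\psi$.

Second are the terms containing $\pa_x\psi$. Let $\psi_1=(\psi\pa_x\psi)^{1/2}$. Up to
commutators, they equal twice the expression $E$ formed from $(\psi_1u,\psi_1v)$. By
\eqref{eq:monotone} this is at least $cs_*^{-2}x^{-\beta/2-1}(A\psi u,\psi u)$. For
small $s_*$ it dominates the contribution of $-\beta r_0/x$.

Third are the terms containing $F$ or commutators. We have $[\psi,\sR]=O(h)$ and
$[\psi,\sB]=O(hx^{-\beta})$, microlocalized in $|r_0|\lesssim x^\beta$. The commutators
set aside in the previous paragraph have the additional factor $x^{-1}$ in place of
$h^{-1}x^{\beta/2}$, which is larger. So all these terms are bounded by
$$
C\big(w+h^{-1}|F|\big)w,\qquad w=|u|+x^{-\beta/2}|\Psi_{x^{\beta/2}}v|,
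$$
and they vanish for $x^\beta\leq\theta_+^2$. Lemma~\ref{lemma:energy}, applied on dyadic
intervals, shows that their integral is $O(K)$.

The function $x^{\alpha-1}+hx^{-2-\beta/2}$ has bounded integral over
$x^\beta\geq\theta_+^2$, $x\leq x_0$, and $E(x_0)=0$. Gronwall's inequality, applied
from $x_0$ inward, gives $E\lesssim K$. This implies \eqref{eq:flux}.

If $\theta=\theta_+$, the interval $[0,C_1\ell_+]$ has length $O(h/\theta_+)$. On it,
$(\theta_+\Pi u,\Pi v)$ solves an ordinary differential equation whose coefficient has
norm $O(\theta_+/h)$ and whose source has $L^1$ norm $O(K\ell_+^{1/2})$. Since
$\ell_+=o(\theta_+)$, \eqref{eq:bottom} follows from \eqref{eq:flux}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nc} for $k=1$}
On the set in question $|r_0|\lesssim|p|+h^{\alpha\delta}$. By
Lemma~\ref{lemma:comm}(a) and Egorov's theorem it suffices to prove, for each small
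$\delta>0$, that
$$
\int_{|x|\leq h^\delta}|\chi(r_0/h^\delta)u|^2\,dx\lesssim h^c.
$$
Decompose the multiplier into $O(\log(1/h))$ cutoffs $\Pi$ at dyadic scales
$\theta\lesssim h^{\delta/2}$. There are \emph{positive} ones with $r_0\sim\theta^2$,
\emph{negative} ones with $r_0\sim-\theta^2$, and a \emph{central} one at scale
$\theta=c\min\theta_\pm$. It suffices to treat one $\Pi$. We form $e$ and $j$ from
$(\Pi u,\Pi v)$. Note that $\ell_\pm/\theta\lesssim h^c$, because $\beta_\pm<2$.

By \eqref{eq:errors} and Lemma~\ref{lemma:energy}, the error terms in $e'$ and $j'$ have
integrals $O(\theta)$ and $O(h)$ over $[-C_1\ell_-,C_1\ell_+]$. The bound for $j'$ also
holds over the whole of an attracting side. Statements below about a repelling side
$x>0$ apply equally to $x<0$ if that side repels.

\emph{Step 1: the outer part of a repelling side.} By \eqref{eq:flux} at scale
$\max(\theta,\theta_+)$, the mass of $\Pi u$ on the part of $0<x\leq h^\delta$ where
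that estimate applies is at most $C\int_0^{h^\delta}x^{-\beta_+/2}dx\lesssim h^c$. If
$\theta\leq\theta_+$, then \eqref{eq:bottom} bounds the remaining mass on this side by
$Ch/\theta_+^2$, and gives $|j(0)|\lesssim h$.

\emph{Step 2: positive cutoffs on a repelling side, $\theta\geq\theta_+$.} On
$[0,C_1\ell_+]$ we have $e\sim|\Pi v|^2+\theta^2|\Pi u|^2$. Up to the error term,
$|e'|\lesssim(x^{\alpha-1}+\theta^{-2}x^{\beta_+-1})e$. Since
$e(C_1\ell_+)\lesssim\theta$ by \eqref{eq:flux}, we get $e\lesssim\theta$ throughout.
The mass on this interval is thus $O(\ell_+/\theta)$. With Step 1, we have for all
positive and central cutoffs
\begin{equation}\label{eq:trace}
|\Pi v(0)|^2+\theta_*^2|\Pi u(0)|^2\lesssim\theta_*,\qquad
\theta_*=\max(\theta,\theta_+).
\end{equation}

\emph{Step 3: negative cutoffs.} On a repelling side of order $\beta$, with
$\theta\geq\theta_+$, let $\lambda=1+\beta/2$. Up to error terms,
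$$
(xe+\lambda j)'=\big(((1+\lambda)\sB+x\sB')\Pi v,\Pi v\big)
+\big((x\sR'-\tfrac\beta2\sR)\Pi u,\Pi u\big).
$$
Here $x\pa_xr-\frac\beta2r=\frac\beta2(W-r_0)(1+O(x^\alpha))\gtrsim\theta^2$. Integrate,
and use \eqref{eq:flux} at the right endpoint, to get
$$
c\theta^2\int_0^{C_1\ell_+}|\Pi u|^2dx\leq-j(0)+C(\theta\ell_++h).
$$
If $x<0$ repels and $\theta\geq\theta_-$, the same inequality holds on
$[-C_1\ell_-,0]$ with $+j(0)$ and $\ell_-$. If $x<0$ attracts, integrating $j'$ gives
$c\theta^2\int_{x<0}|\Pi u|^2dx\leq j(0)+Ch$. When both sides give such an inequality
we add them. Otherwise $|j(0)|\lesssim h$ by Step 1. In every case the mass not
covered by Step 1 is $O((\ell_++\ell_-)/\theta+h/\theta^2)=O(h^c)$.

This finishes the proof if both sides repel.

\emph{Step 4: positive and central cutoffs on an attracting side.} Write
$\beta=\beta_-$, $\ell=\ell_-$ and $\mathcal M=\int_{x<0}|\Pi u|^2dx$. By
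\eqref{eq:trace}, $|j(0)|\lesssim h$, so integrating $j'$ gives
\begin{equation}\label{eq:well}
\int_{x<0}\big(|\Pi v|^2+|x|^\beta|\Pi u|^2\big)dx\lesssim\theta^2\mathcal M+h.
\end{equation}
By scaling, $\theta_-^2\|f\|^2\lesssim\|hD_xf\|^2+\||x|^{\beta/2}f\|^2$ on a half-line,
with no boundary condition. If $\theta\leq c\theta_-$, which includes the central
cutoff, this and \eqref{eq:well} give $\mathcal M\lesssim h/\theta_-^2$.

In the remaining case $\Pi$ is positive and $\theta\geq c\theta_-$. Consider $fe$, with
$$
f=e^{-K_1|x|^\alpha}(\theta^2+|x|^\beta)^{-1/2}.
$$
For $x<0$,
$$
\alpha K_1|x|^{\alpha-1}\leq f'/f\leq\alpha K_1|x|^{\alpha-1}+\frac\beta{2|x|}.
$$
The part of $e$ not involving $W$ is comparable to $|\Pi v|^2+\theta^2|\Pi u|^2$. For
large $K_1$, its product with $f'$ absorbs the terms containing $\sB'$ and $\pa_xm_1$.
For small $x_0$ we have $\pa_x(fW)\geq cf|x|^{\beta-1}$. Hence
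$$
(fe)'\geq cf|x|^{\beta-1}|\Pi u|^2-\text{error}.
$$
Put $w=|\Psi v|+\theta|u|+|x|^{\beta/2}|\Psi u|$. By \eqref{eq:errors} the error is
bounded by $C(\theta^{-2}w^2+h^{-1}\theta^{-1}|F|w)$, whose integral is $O(1)$ by
Lemma~\ref{lemma:energy}. So \eqref{eq:trace} gives
$$
\sup_{x<0}fe+\int_{x<0}f|x|^{\beta-1}|\Pi u|^2dx\lesssim\theta_*/\theta.
$$
For $|x|\leq c\ell$ we have $fe\gtrsim\theta|\Pi u|^2$. For $c\ell\leq|x|\leq C\ell$ we
have $f|x|^{\beta-1}\sim\theta/\ell$. For large $C$, \eqref{eq:well} bounds the mass in
$|x|\geq C\ell$ by $\mathcal M/2+O(h/\theta^2)$. Therefore
$$
\mathcal M\lesssim\theta_*\theta^{2/\beta-2}+h/\theta^2.
$$
For $\theta\geq\theta_+$ the first term is $\ell/\theta$. For
$c\theta_-\leq\theta\leq\theta_+$ it is monotone in $\theta$, and so is bounded by a
multiple of
$$
\theta_+^{2/\beta-1}+\theta_+\theta_-^{2/\beta-2}=\theta_+^{2/\beta-1}+\mathcal T.
$$
By \eqref{eq:life} and \eqref{eq:threshold} this is $O(h^c)$.\qed

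\subsection{Proof of Proposition~\ref{prop:nc} for $k\geq2$}
We use a commutator with the generator of dilations, as in Mourre theory
\cite{Mourre}. Let $w=u_h/N_h$, so that $\|Pw\|_{H_h^{-1}}\lesssim h$, and put
$$
\sD=\tfrac12(x\cdot hD_x+hD_x\cdot x),\qquad Q=\tfrac ih[P,\sD],\qquad
\cN(f)^2=\|hD_xf\|^2+\||x|^{\beta/2}f\|^2.
$$
Consider functions supported near $x=0$ and tangentially microlocalized near $\rho$.
On these, the hypothesis and G\aa rding's inequality give
$\langle Qf,f\rangle\gtrsim\cN(f)^2$, and the forms $\operatorname{ad}_{\sD}^lQ$ are
$O(h^l)\cN^2$, up to negligible terms.

Let $\nu=2\beta/(2+\beta)$, fix $\nu_1\in(\nu,1)$, and let $h^{\nu_1}\leq\lambda\leq1$.
Functions of $\sD/\lambda$ are convolutions in $\log|x|$. We truncate their kernels to
$[-1,1]$, which is a negligible change and makes them bounded for $\cN$ and on
$H^1_h$. Let $\Phi'=\phi^2$ with $\phi\in C_c^\infty$. The commutator expansion gives
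$$
\tfrac ih[P,\lambda\Phi(\sD/\lambda)]=\phi(\sD/\lambda)\,Q\,\phi(\sD/\lambda)+\cdots.
$$
Up to a negligible remainder, the further terms have the form
$\lambda^{-l}\phi_1(\sD/\lambda)(\operatorname{ad}_{\sD}^lQ)\phi_2(\sD/\lambda)$ with
$l\geq1$ and $\phi_i$ supported near $\supp\phi$. So, for a slightly larger cutoff
$\tilde\phi$,
$$
\cN(\phi(\sD/\lambda)w)^2\lesssim\lambda+(h/\lambda)\,\cN(\tilde\phi(\sD/\lambda)w)^2.
$$
Iteration gives $\cN(\phi(\sD/\lambda)w)^2\lesssim\lambda$.

Let $f=\phi(\sD/\lambda)w$ with $0\notin\supp\phi$, and let $\ell=\lambda^{2/(2+\beta)}$.
The mass of $f$ in $|x|\geq\ell$ is at most $\lambda^{-\nu}\cN(f)^2$, and
$$
\|\chi(|x|/\ell)f\|\lesssim\lambda^{-1}\|\sD\chi(|x|/\ell)f\|+\tfrac h\lambda\|f\|
\lesssim\lambda^{-\nu/2}\cN(f)+\tfrac h\lambda\|f\|.
$$
Thus $\|f\|^2\lesssim\lambda^{1-\nu}$. For $f=\chi(\sD/h^{\nu_1})w$ we use instead
$h^\nu\|f\|^2\lesssim\cN(f)^2$. Summing dyadically,
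$$
\|\chi(\sD/\lambda)w\|^2\lesssim\lambda^{1-\nu}+h^{\nu_1-\nu}.
$$
Finally $\|\sD\chi(|x|/h^\delta)w\|\lesssim h^\delta$. So, for small $\delta$, the part
of $\chi(|x|/h^\delta)w$ with $|\sD|\geq h^{\delta/2}$ has norm $O(h^{\delta/2})$. The
rest is controlled by the last display with $\lambda=h^{\delta/2}$.\qed

\section{Propagation estimate}\label{sec:est}

Let $\omega=|x|^2+|(y,\eta)-\rho|^2$. Let $\varsigma$ be the second function of
Lemma~\ref{lemma:escape} in the mixed case, and $x\cdot\xi$ otherwise. The commutant
below has the shape used in \cite{MS,dHUV}.

\begin{prop}\label{prop:est}
Let $0\leq\chi_1(x,y,\eta)\in C_c^\infty(U)$, and suppose that either
\begin{enumerate}
\item[(A)] $\phi(x,y,\eta)$ is smooth and $H_p\phi>0$ on $\Sigma\cap\supp\chi_1$; or
\item[(B)] $\phi=|\varsigma|^{1-\nu}\sign\varsigma+\omega$, in the situation of
Proposition~\ref{prop:nc}.
\end{enumerate}
There is $\sigma>0$, depending only on $n,\alpha$ and, in case (B), the orders, such
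that the following holds. If \eqref{eq:background} holds with $s-\sigma$ in place of
$s$, and $\WF^s(u)$ is disjoint from $\{\phi\leq\delta\}\cap\supp d\chi_1$, then
$\WF^s(u)$ is disjoint from $\{\phi<\delta,\ \chi_1>0\}$.

If $k=1$, $r_0>0$ on $\overline U$ and $x_0$ is small, case (A) holds for each of the
components $\pm\xi>0$ of $\Sigma\cap U$ separately.
\end{prop}

\begin{proof}
Let $\chi_0(\lambda)=e^{-1/\lambda}$ for $\lambda>0$, and $\chi_0=0$ otherwise. In case
(A) take $a=\chi_0(\delta-\phi)\chi_1$. Near $\Sigma$,
$$
H_pa\leq-c\chi_0'(\delta-\phi)\chi_1+C1_O,
$$
where $O$ is a neighborhood of $\Sigma\cap\{\phi\leq\delta\}\cap\supp d\chi_1$ whose
compact closure misses $\WF^s(u)$. By Lemma~\ref{lemma:comm}(a) and (b),
\begin{equation}\label{eq:main-est}
\mu_h(O')\lesssim\mu_h(O)+h^{2\sigma}N_h^2,\qquad O'\Subset\{\phi<\delta,\ \chi_1>0\}.
\end{equation}
Integrating against $h^{-2s}dh/h$ proves the claim. To treat one component of $\Sigma$,
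multiply $a$ by a cutoff in $\xi$ that is locally constant near $\Sigma$, and use
Lemma~\ref{lemma:comm}(c). The new term is $O(|x|^{\alpha-1}|p|)$. We estimate it by
\eqref{eq:layer} for $|x|\leq h^{\sigma_0/2}$, and by (a) elsewhere.

In case (B) let $\ep=h^{\delta_1}$, with $\delta_1$ chosen at the end, and let
$\nu'=\min(\nu,1-\nu)/2$. Put $\phi_\ep=Z(x,\varsigma)+\omega$, where
$$
Z(x,\varsigma)=(1-\nu)\int_0^\varsigma(\lambda^2+\ep^2)^{-\nu/2}
\big(1-\chi(\lambda/\ep)\chi(x/\ep^{\nu'})\big)\,d\lambda.
$$
The last factor is omitted if $\varsigma=x\cdot\xi$. Then $\phi_\ep-\phi=O(\ep^{1-\nu})$
and $\pa_xZ=O(\ep^{1-\nu-\nu'})=o(1)$. Also $H_p\omega$ is small near $\Sigma$ if $U$ is
small. Outside the set $\mathcal C=\{|x|+|\xi|\leq C\ep^{\nu'}\}$ the last factor equals
$1$ at $\lambda=\varsigma$, and
$|\varsigma|^\nu+|x|^2+|\xi|^2\gtrsim(\varsigma^2+\ep^2)^{\nu/2}$. So
\eqref{eq:escape} gives, near $\Sigma$,
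\begin{equation}\label{eq:phi-ep}
H_p\phi_\ep\geq c-C1_{\mathcal C}-C\,\pa_\varsigma Z\,|\pa_\xi\varsigma|\,|x|^{\alpha-1}|p|.
\end{equation}

Let $a=\chi_0(\delta-\phi_\ep)\chi_1$ and $a_0=a|_{\xi=0}=\chi_0(\delta-\omega)\chi_1$.
We modify $a$ away from $\Sigma$ so that Lemma~\ref{lemma:comm} applies. If
$\varsigma=x\cdot\xi$, then $\tilde a=a_0+\chi(|\xi|)(a-a_0)$ is of the form (b). In the
mixed case $a=a_0$ for $|x|\leq\ep^{\nu'}$, $|\xi|\leq\ep/2$. Take a smooth $\chi_+$
that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and put
$$
\tilde a=a_0+\chi(\xi)(a-a_0)
\Big(1-\chi(x/\ep^{3/\alpha})+\chi(x/\ep^{3/\alpha})\chi_+(r_0/\ep^3)\Big).
$$
Where the bracket differs from $1$ we have $r\lesssim\ep^3$, so either $a=a_0$ or
$p\gtrsim\ep^2$. Thus $\tilde a=a$ on $\{|p|\leq c\ep^2\}$. Moreover $\tilde a$ is the
sum of a symbol of the form (b) and one of the form (c) supported in $r_0\geq\ep^3$. In
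both cases the relevant seminorms are $O(\ep^{-C})$, and so
$$
\Big|\int H_p\tilde a\,d\mu_h\Big|\lesssim\ep^{-C}h^{\sigma_0}N_h^2.
$$

In the mixed case $\tilde a$ is independent of $\xi$ unless $|x|\geq\ep^{3/\alpha}$ or
$r_0\geq\ep^3$. Hence \eqref{eq:phi-ep} gives, throughout $U$,
\begin{multline*}
H_p\tilde a\leq-c\chi_0'(\delta-\phi_\ep)\chi_1+C1_O+C1_{\mathcal C}\\
+\ep^{-C}\big(\langle\xi\rangle^2+|x|^{\kappa-1}1_{\{r_0\geq\ep^3\}}\big)\min(|p|,1),
\end{multline*}
where the term with $|x|^{\kappa-1}$ occurs only in the mixed case. The coefficient of
$1_O$ is independent of $\ep$, because $H_p\chi_1$ is bounded near $\Sigma$. As in the
first paragraph, the last line has integral $O(\ep^{-C}h^cN_h^2)$, with $c$ and $C$
independent of $\delta_1$. Fix $\delta_1$ so small that all these errors are positive
powers of $h$. Proposition~\ref{prop:nc} then bounds $\mu_h(U\cap\mathcal C)$, and
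\eqref{eq:main-est} follows.
\end{proof}

\section{Propagation of singularities}\label{sec:prop}

Away from $Y$ we use H\"ormander's theorem without comment. At transversal points we
need only some positive gain, of the kind found in \cite{dHUV,GW} for orders greater
than one.

\begin{lemma}\label{lemma:transversal}
Let $k=1$, and let $q=(0,y,\xi,\eta)\in\Sigma\cap\WF^s(u)$ with $\xi\ne0$. Suppose that
$(y,\eta)\notin\WFb^{s-\sigma}(u)$, with $\sigma$ as in case (A). Then the
bicharacteristic through $q$ lies in $\WF^s(u)$ near $q$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:est} on the component of $q$, with
$\phi=x\sign\xi(q)+\omega$ and $\omega$ centered at $(y,\eta)$. If $x\xi\geq0$ on
$\WF^s(u)$ near $q$, its hypothesis holds for a small $\delta>0$, which is a
contradiction. So points of $\WF^s(u)$ with $x\xi<0$ accumulate at $q$. With $x$ as the
parameter, Hamilton's equations for $(y,\eta)$ on $\Sigma$ are continuous in $x$ and
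smooth in $(y,\eta)$. Hence the backward bicharacteristics of these points converge to
that of $q$. The forward direction is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and the first part of Theorem~\ref{thm:codim}]
Lemma~\ref{lemma:lyap} excludes arriving bicharacteristics. By symmetry it suffices to
show that if $\gamma(t_0)\notin\WFb^s(u)$ for a small $t_0<0$, then $\gamma([t_0,0])$
misses $\WFb^s(u)$. By induction from $s=1$ we may assume that this segment misses
$\WFb^{s-\sigma}(u)$. Let $U$ be a thin neighborhood of it.

For a suitable $C$, the function $\phi=t+K'e^{Ct}L$ satisfies $H_p\phi\geq1/2$ on
$\Sigma\cap U$ for every $K'>0$. Take $\chi_1=1$ near the segment, supported in
$t\geq t_0-\delta$. If $\delta>0$ is small and $K'$ is then large,
$\Sigma\cap\{\phi\leq\delta\}\cap\supp d\chi_1$ lies in a small neighborhood of
$\gamma(t_0)$. Proposition~\ref{prop:est}(A) completes the induction.
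\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and the second part of Theorem~\ref{thm:codim}]
Take $\sigma$ valid in both (A) and (B). As wave front sets increase with $s$ and
$\WFb^1(u)=\emptyset$, we may decrease $s$ so that
$\rho\in\WFb^s(u)\setminus\WFb^{s-\sigma}(u)$. Then $\rho\in\WF^s(u)$.

Suppose that $\varsigma\geq0$ on $\WF^s(u)$ near $\rho$. Take $\chi_1$ with small support
and equal to $1$ near $\rho$, and let $\delta>0$ be less than the minimum of $\omega$ on
$\supp d\chi_1$. Proposition~\ref{prop:est}(B) then gives $\rho\notin\WF^s(u)$, a
contradiction. So there are $q_j\in\WF^s(u)\cap\Sigma$ with $q_j\to\rho$ and
$\varsigma(q_j)<0$.

We claim that $q_j$ can be taken over a repelling side, with $x\cdot\xi<0$. This is clear
except in the mixed case with $x(q_j)\leq0$. There, follow the bicharacteristic backward
from $q_j$. By \eqref{eq:escape}, $\xi<0$ and $|\xi|\geq c|t|^{1/(1-\nu)}$ along it. So it
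crosses $Y$ transversally after a time $o(1)$. By Lemma~\ref{lemma:transversal} it stays
in $\WF^s(u)$ as it enters $x>0$, which proves the claim.

Lemma~\ref{lemma:limit} and the closedness of $\WF^s(u)$ now give the arriving
bicharacteristic. The departing one is obtained by reversing the flow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:series}]
Take $\sigma$ as in case (A). We construct the ray backward, keeping track of an order
$s'\leq s$ such that the current point lies in $\WF^{s'}(u)$.

At a glancing point of type (ii), the theorem continues the ray with the same $s'$. At a
transversal point over $(y,\eta)\notin\WFb^{s'-\sigma}(u)$,
Lemma~\ref{lemma:transversal} continues it without reflection. At any other transversal
point there is $s''\leq s'-\sigma$ with
$(y,\eta)\in\WFb^{s''}(u)\setminus\WFb^{s''-\sigma}(u)$. One of the two points of
$\Sigma$ over $(y,\eta)$ is then in $\WF^{s''}(u)$, and we continue from it with order
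$s''$. Each reflection thus lowers the order by at least $\sigma$. Since
$\WF^1(u)=\emptyset$, there are at most $(s-1)/\sigma$ reflections.

By Zorn's lemma there is a maximal such ray. Suppose that it stays in a compact set as
the parameter decreases to a finite value. Then it has a limit in $\Sigma$. By Gronwall's
inequality for $L_0$, the limit is not a glancing point of type (i). Near a point of type
(ii), $\varsigma$ is strictly monotone along an unreflected ray, which therefore meets $Y$
at most twice. Intersections with $Y$ cannot accumulate at a transversal point either. So
the ray can be continued, contrary to maximality.
\end{proof}

\section{Singularities that stick}\label{sec:stick}

We prove Theorem~\ref{thm:main}(iii). Here $x>0$ is repelling, and $x<0$ is either neutral
or attracting with $\mathcal T\geq1$.

Take a time function $\st$ among the coordinates $y$, with $\pa_{\st}$ time-like and
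$\st(\gamma(t))=t+O(t^2)$. Modify $g$ outside a small neighborhood so that it is constant
at infinity. The energy estimate with multiplier $\pa_{\st}$ differentiates $g$ only along
$Y$. So for compactly supported $f\in L^2$ there is a forward solution of $\Box u=f$, with
$\sup_{|\st|\leq1}\|du(\st)\|_{L^2}\lesssim\|f\|_{L^1L^2}$.

For small $\delta$, let $B$ be a bounded part of
$\{|x|\leq\ep_0,\ -2\delta\leq\st\leq-\delta/2\}$ containing all such points near the base
point of $\rho$. We take $f\in L^2(B)$, so that $\Box u=0$ for $\st>-\delta/2$. Let $\ep_0$
be small depending on $\delta$. By Lemmas~\ref{lemma:limit} and \ref{lemma:lyap}, every
bicharacteristic arriving at $\rho$, followed backward, misses $B$ and $Y$ and reaches
$\st<-2\delta$, where $u=0$. So it is disjoint from $\WF(u)$.

\begin{lemma}\label{lemma:mass}
For $\delta$ small the following holds. Let $|t_1|<\delta/4$, and let $b$ equal $1$ near
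$\gamma(t_1)$. There are $f_h$, bounded in $L^2(B)$, such that the forward solutions of
$Pu^h=hf_h$ satisfy $\|b^wu^h\|\gtrsim1$.
\end{lemma}

The lemma implies the theorem. Fix $s>1$ and a cutoff $b$ as in the lemma. The sources $f$
for which $\int_0^1h^{-2s}\|b^wu\|^2dh/h$ is finite form a subspace of $L^2(B)$. If it were
not meager, the uniform boundedness principle would bound this integral by $C\|f\|^2$. The
lemma, applied with a smaller cutoff, would then give $h^{-2s}\lesssim h^{-2}$, which is
false. Now let $s$ and $b$ run through suitable countable families. By Baire's theorem
there is $f$ with $\gamma(t_1)\in\WFb^s(u)$ for all $|t_1|<\delta/4$ and all $s>1$.

\begin{proof}[Proof of Lemma~\ref{lemma:mass}]
Suppose first that $x<0$ is neutral. Start a bicharacteristic with $x=-\ep$, $\xi=0$,
$t=-2\delta$ and $z=\zeta=0$. Then $L_0\lesssim\ep^2$ along it, so $|\xi|\lesssim\ep$. Thus
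it stays in $-2\ep<x<-\ep/2$ for a time independent of $\ep$, and it converges to $\gamma$
as $\ep\to0$. For a small fixed $\ep$, take a Gaussian beam along it, switched on inside
$B$.

Now let $x<0$ be attracting. The failure of \eqref{eq:threshold} implies
$\beta_->\max(1,\beta_+)$. So, with $\theta=\theta_-$ and $\ell=h/\theta$, we have
$\theta\leq\theta_+$ and $\theta^2\leq h^{2/3}$.

\emph{A Dirichlet mode.} Use a subscript $\gamma$ for symbols evaluated at $(x,\gamma(t))$.
Let $\varphi(x,t)$ be the positive normalized ground state of
$$
hD_x\,m_\gamma\,hD_x\varphi-W_\gamma\varphi=\mathcal E(t)\,m_{1,\gamma}\varphi
\quad\text{on }(-x_0,0),
$$
with Dirichlet conditions, extended by zero. In the variable $x/\ell$, and after division
by $\theta^2$, this problem converges with all its $t$-derivatives to the Dirichlet problem
for $D^2+|c_-||x|^{\beta_-}$ on a half-line. The lowest eigenvalue of the latter is simple
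and isolated. By perturbation theory and Agmon estimates, $\mathcal E$ and its derivatives
are $O(\theta^2)$. Likewise $\varphi$, $\theta^{-1}hD_x\varphi$ and their $t$-derivatives
are $O(\ell^{-1/2}\langle x/\ell\rangle^{-\infty})$. On $x<0$ put
$$
\psi=e^{-\frac ih\int_0^t\mathcal E}\,\varphi(x,t)\,h^{-(n-2)/4}e^{-|z|^2/2h},\qquad
\pi=m_\gamma hD_x\psi.
$$
Acting on these functions, $z$ and $hD_z$ have size $h^{1/2}$, and
$r_0=\mathcal E+O(h)$. As $h^{1/2}\theta^2=o(h)$, the pair $(\psi,\pi)$ solves the system
in \eqref{eq:system} on $x<0$ with errors
\begin{equation}\label{eq:mode}
F_1^\psi=O(h^{1/2}\theta),\qquad F_2^\psi=O(h).
\end{equation}
These bounds hold in $L^2(dx\,dz)$ for each $t$. Moreover $\psi(0)=0$, and
$\pi(0)=O(\theta\ell^{-1/2})$ in $L^2(dz)$. After multiplication by a fixed cutoff in $t$,
all of these functions are negligible outside $|r_0|\leq C\theta^2$.

\emph{The solution.} Let $\chi_2\geq0$ be a bump function on $(-3/2,-1)$. Let $f_h$ be the
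restriction to $B$ of $\mathcal U^{-1}(\delta^{-1}\chi_2(t/\delta)\psi)$; the restriction is
a negligible change. From now on, constants are independent of $\delta$, and $h$ is small
depending on $\delta$. We have $\|f_h\|\sim\delta^{-1/2}$ and $\|f_h\|_{L^1L^2}\lesssim1$,
so $\|h\,du^h(\st)\|\lesssim1$.

Multiply $(u^h,m\,hD_xu^h)$ by $\chi(\st/5\delta)$, microlocalize tangentially in a fixed
neighborhood of $\rho$, and apply $\mathcal U$. By finite speed of propagation the resulting
pair $(u,v)$ is supported in $|x|<x_0$. It solves the system with
$\|u\|+\|v\|\lesssim\delta^{1/2}$ and $\|F\|\lesssim h\delta^{-1/2}$. Microlocally near
$\gamma([-4\delta,\delta])$,
$$
F_1=O(h\delta^{1/2}),\qquad F_2=h\delta^{-1}\chi_2(t/\delta)\psi+O(h\delta^{1/2})
\quad\text{in }L^2.
$$
Apply Lemma~\ref{lemma:energy} and \eqref{eq:bottom} to $\delta^{-1/2}(u,v)$, with
$K\sim1/\delta$. For a cutoff $\Pi$ at scale $\theta$ we obtain
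\begin{equation}\label{eq:two}
\|\Pi v\|_{L^2(x<0)}\lesssim\theta,\qquad|\Pi u(0)|\lesssim\theta_+^{-1/2}.
\end{equation}

\emph{The pairing.} Let $\chi_3(t)$ equal $1$ on $[-3\delta,t_1]$ and be supported in
$(-4\delta,t_1+\ep)$, with $\ep$ so small that $b=1$ near $\gamma([t_1,t_1+\ep])$. Integrate
the $x$-derivative of $(u,\chi_3\pi)+(v,\chi_3\psi)$ over $x<0$. Since $\sB$ and $\sR$ are
symmetric,
\begin{align*}
\tfrac hi\big(u(0),\chi_3\pi(0)\big)
={}&\langle F_2,\chi_3\psi\rangle+\langle F_1,\chi_3\pi\rangle\\
&-\big\langle u,\chi_3F_2^\psi-[\sR,\chi_3]\psi\big\rangle
-\big\langle v,\chi_3F_1^\psi-[\sB,\chi_3]\pi\big\rangle.
\end{align*}
By \eqref{eq:two}, the left side is bounded by
$$
Ch\,\theta_+^{-1/2}\,\delta^{1/2}\theta\ell^{-1/2}
=Ch\,\delta^{1/2}\mathcal T^{-1/2}\leq Ch\delta^{1/2}.
$$
The first term on the right has modulus at least $(c-C\delta)h$. The second is $o(h)$. The
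fourth is $o(h)$ as well, by \eqref{eq:mode} and \eqref{eq:two}. In the third,
$\langle u,\chi_3F_2^\psi\rangle=O(h\delta)$ and $[\sR,\chi_3]\psi=ih\chi_3'\psi+o(h)$.

For small $\delta$ we conclude that $|\langle u,\chi_3'\psi\rangle|\gtrsim1$. The part of
$\chi_3'$ in $t\leq-3\delta$ contributes negligibly, since $u^h=0$ for $\st<-2\delta$. The
other part of $\chi_3'\psi$ is microlocalized on $\gamma([t_1,t_1+\ep])$. Hence
$\|b^wu^h\|$ is bounded below.
\end{proof}

\end{document}
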